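\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newenvironment{proof}{\noindent Proof.}{\hfill$\square$\medskip}

\title{Freezing and thawing of the optical branch of a diatomic FPU chain at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diatomic FPU chain with convex quartic potential at an arbitrary fixed temperature, in the thermodynamic limit, with $\eps=\sqrt{m_2/m_1}$ as the only small parameter. In the isolated chain the optical actions are frozen almost up to time $\eps^{-3/2}$, and their sum starts to diffuse at the rate $D\eps^3$, with an explicit $D>0$. If the heavy particles are coupled to thermostats, however weak and of any finite smoothness, we determine the relaxation time: the optical actions are frozen for $t\ll\eps^{-3}$ and their time averages thermalize for $t\gg\eps^{-3}$. Accordingly, the measured heat capacity has two plateaus. At fixed temperature the exponential law of Boltzmann and Jeans is thus replaced by the power $(m_1/m_2)^{3/2}$.
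\end{abstract}

\section{Introduction}

In a chain of alternating masses $m_1\gg m_2$ the optical vibrations are much faster than the acoustic ones. According to an idea of Boltzmann and Jeans, such vibrations should be frozen for times exponentially long in their frequency, and so should be missing from the measured heat capacity. Galgani, Giorgilli, Martinoli and Vanzini \cite{GGMV} found numerical indications that, in the diatomic Fermi--Pasta--Ulam (FPU) chain, exponential freezing survives in the thermodynamic limit. Maiocchi \cite{M} proved freezing in that limit at low temperature. He pointed out that the small parameter of \cite{GGMV} is instead the mass ratio, and asked for a theorem on the heat capacity of the chain coupled to a suitable thermostat.

In this paper the temperature is fixed and arbitrary, and $\eps=\sqrt{m_2/m_1}$ tends to zero. We show that freezing does occur, but that it follows a power law. For the isolated chain we prove that the optical actions are conserved up to times $\eps^{-3/2+\nu}$, for any $\nu>0$, and we compute the initial rate of diffusion of their sum, which is $D\eps^3$ with $D>0$ (Theorem~\ref{th:isolated}). For the chain with thermostats on the heavy particles we obtain matching lower and upper bounds: the relaxation time is $\eps^{-3}$ (Theorem~\ref{th:main}). The heat capacity takes a reduced value before this time and its equilibrium value afterwards (Corollary~\ref{cor:heat}). The exponent does not depend on the parameters of the thermostat.

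The exponent has a simple origin. At positive temperature a light particle is a nonlinear oscillator, whose frequency $\omega_j/\eps$ is modulated by its heavy neighbours. Adjacent light particles therefore pass through resonances $n\omega_j=n'\omega_{j+1}$. A passage lasts a time $\eps^{1/2}$ and changes the actions by $\eps^{3/2}$. If $n\ne n'$ it changes their sum too. Scattering on resonances is well known in systems with few degrees of freedom, see \cite{NV}. Our task is to control about $\eps^{-3}$ passages per particle, through a dense set of resonances, in a chain of arbitrary length.

Like \cite{C,MBC,M}, we estimate sums of local functions in the $L^2$ norm of the Gibbs measure. Here, however, the resonances obstruct the construction of an approximate integral. We study instead the solution of a resolvent equation, as in the theory of \cite{KLO}, and test it against rapidly oscillating local functions. These are built from an explicit Gaussian dynamics and from commutators of H\"ormander type \cite{H}. Time reversal is used twice. In the proof of freezing it discards all the terms which we cannot compute. In the proof of thawing it provides two expansions of the same resonant term, whose difference is a derivative with respect to the actions.

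The first analytic results on this model are Nekhoroshev estimates, for total energy vanishing with the size of the chain \cite{GGMV,BGG} or bounded \cite{BG}. In \cite{M} the freezing time is $\beta^{S/2}$, with $\beta$ the inverse temperature and $S=\lfloor 1/(2\eps)\rfloor$. The estimates there contain factors $(S!)^{5/2}$, so they are effective when $\beta$ is large depending on the mass ratio. Other lower bounds on relaxation times in the thermodynamic limit are in \cite{DRH,GMMP}, and \cite{BCM} is a recent survey. We know of no earlier result for this chain at fixed temperature, and of no upper bound on its freezing time. Slow energy exchange has been derived for weakly coupled oscillators on which the noise acts directly \cite{LO,Dy}, and for weakly coupled chaotic systems \cite{DL}. In our case the fast motion is integrable and no noise acts on it.

Section~\ref{sec:results} contains the model and the statements. Section~\ref{sec:tech} is the technical core, summarized in Theorem~\ref{th:aux}. The main results are deduced in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:remarks}. Action--angle variables and the proofs of four lemmas are in the appendices.

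\section{Description of the model and main results}\label{sec:results}

We take $m_1=1$, $m_2=\eps^2$, and the nearest neighbour potential
$$
V(r)=\tfrac12r^2+\tfrac14r^4+Pr ,\qquad P\in\mathbb R .
$$
Any quartic polynomial with $V''>0$, with or without a cubic term, takes this form after a translation and a change of units. The constant $P$ only fixes the pressure. Let $x_j$ be the positions of the heavy particles and $x'_j$ that of the light particle between $x_j$ and $x_{j+1}$. We use the variables
$$
R_j=x_{j+1}-x_j,\quad u_j=x'_j-\tfrac12(x_j+x_{j+1}),\quad p_j=\dot x_j,\quad v_j=\eps\dot x'_j,
$$
periodic in $j$ with period $N$. The total length $\sum R_j$ is a free constant of motion. The energy is $H=\sum_je_j$, where
$$
e_j=\tfrac12p_j^2+E_j,\qquad E_j=\tfrac12v_j^2+V(R_j/2+u_j)+V(R_j/2-u_j).
$$
In terms of the tensions $T_j^\pm=V'(R_j/2\pm u_j)$ the equations of motion are
\begin{equation}\label{eq:motion}
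\begin{aligned}
\dot R_j&=p_{j+1}-p_j, & \dot p_j&=T_j^+-T_{j-1}^-+\lambda z_j^1,\\
\dot u_j&=v_j/\eps-\tfrac12(p_j+p_{j+1}),\quad & \dot v_j&=-(T_j^+-T_j^-)/\eps .
\end{aligned}
\end{equation}
The acoustic time scale is $1$ and the optical one is $\eps$. For $\lambda=0$ the chain is isolated. For $\lambda\ne0$, the force $\lambda z_j^1$ comes from a thermostat of order $\ell\ge1$: with $z_j^0=p_j$,
\begin{equation}\label{eq:bath}
\begin{aligned}
\dot z_j^i&=\lambda(z_j^{i+1}-z_j^{i-1}),\qquad 1\le i<\ell,\\
dz_j^\ell&=-(\lambda z_j^{\ell-1}+\gamma z_j^\ell)\,dt+\sqrt{2\gamma/\beta}\,dW_j ,
\end{aligned}
\end{equation}
where $\gamma>0$ and the $W_j$ are independent Brownian motions. This is a Langevin thermostat with memory, whose spectral density decays like the power $-2\ell$ of the frequency. Such equations arise when a Hamiltonian reservoir of linear waves is eliminated, see \cite{EPR}.

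The parameters $\beta>0$, $P$, $\lambda$, $\gamma$, $\ell$ are fixed throughout, and constants may depend on them. The Gibbs measure $\mu$, with density proportional to $\exp[-\beta(H+\frac12\sum_{j,\,i\ge1}(z_j^i)^2)]$, is invariant. It does not depend on $\eps$, and it is a product over the \emph{cells} $(u_j,v_j,R_j,z_j^0,\dots,z_j^\ell)$. Means are denoted by $\langle\cdot\rangle$, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2(\mu)$.

For a function $f$ of finitely many cells, let $f^N$ be $N^{-1/2}$ times the sum of the $N$ translates of $f-\langle f\rangle$. For the stationary process we put
$$
C_f(t)=\E\big[f^N(t)f^N(0)\big],\qquad \widehat C_f(t)=\frac1t\int_0^\infty e^{-s/t}C_f(s)\,ds .
$$
Thus $\widehat C_f(t)$ is the variance of the time average $t^{-1}\int_0^\infty e^{-s/t}f^N(s)\,ds$.

At fixed $R_j$, the function $E_j$ is the Hamiltonian of an oscillator in $(u_j,v_j)$. Let $I_j$, $\theta_j$ and $\omega_j=\omega(I_j,R_j)$ be its action, angle and frequency. The sum of the $I_j$ is the nonlinear counterpart of the total action of the optical branch. Both $T_j^+$ and $T_j^-$ have the same average $T_j$ over $\theta_j$. Let $q_j^\pm$ be the solution of $\omega_j\partial_{\theta_j}q_j^\pm=T_j^\pm-T_j$ with zero average. The action oscillates with amplitude $\eps$ at the optical frequency, and this oscillation is removed in the improved action
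$$
J=I_0+\eps\,(p_0q_0^+-p_1q_0^-)/\omega_0 .
$$
Finally, let $T_{[n]}$ be the $n$-th harmonic of $T_0^+$ in $\theta_0$, and let $F_n$ be the density of the image of the measure $|T_{[n]}|^2\mu$ under $n\omega_0$. We define
\begin{equation}\label{eq:D}
D=2\pi\sum_{n,n'\ge1}(n-n')^2\int_0^\infty F_n(x)F_{n'}(x)\,\frac{dx}{x^4}.
\end{equation}

\begin{theorem}\label{th:isolated}
Let $\lambda=0$ and $0<\nu<1$. There is $N_0$ such that the following holds uniformly in $N\ge N_0$.

(a) If $f=\phi(I_0)$, where $\phi$ and its derivatives are polynomially bounded, then for small $\eps$ and all $t$
$$
0\le C_f(0)-C_f(t)\le C\,(\eps^2+\eps^{3-\nu}t^2).
$$

(b) One has $0<D<\infty$. If $\eps\to0$, $t/\eps\to\infty$ and $t\le\eps^\nu$, then
$$
C_J(0)-C_J(t)=D\,\eps^3t\,(1+o(1)).
$$
\end{theorem}

By (a) and Chebyshev's inequality, at any time $t\le\eps^{-3/2+\nu}$ and for most initial data the total action has changed by a small fraction of its standard deviation. By (b), over almost $1/\eps$ optical periods it diffuses at a rate which is not exponentially small, whatever the temperature.

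With the thermostat we can treat all time scales. In the space of square integrable functions of cell $0$, let $\Pi_0$ be the orthogonal projection on the functions $a+bR_0$, and $\Pi_1$ that on the functions $\phi(I_0)+bR_0$.

\begin{theorem}\label{th:main}
Let $\lambda\neq0$, $\ell\ge1$, and let $f\in L^2(\mu)$ be a real function of cell $0$. Consider any sequence $(\eps,N,t)$ with $\eps\to0$, $N\to\infty$, $t\to\infty$.

(a) If $\eps^3t\to0$, then $\widehat C_f(t)\to\Var(\Pi_1f)$. If moreover $f$ is a function of $I_0$, then $\sup_{s\le t}|C_f(s)-C_f(0)|\to0$.

(b) If $\eps^3t\to\infty$, then $\widehat C_f(t)\to\Var(\Pi_0f)$.
\end{theorem}

No relation between $N$ and $\eps$ is required. In case (b) only the contribution of the conserved length is left, which is complete thermalization of the time averages.

Following \cite{M}, we define the heat capacity per cell by the linear response formula, averaged over the duration of the measurement:
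$$
c(t)=\beta^2\big(C_{e_0}(0)-\widehat C_{e_0}(t)\big).
$$

\begin{corollary}\label{cor:heat}
In case (a), $c(t)\to c_{\rm fr}=\beta^2\|e_0-\Pi_1e_0\|^2$. In case (b), $c(t)\to c_{\rm eq}=\beta^2\|e_0-\Pi_0e_0\|^2$, the equilibrium heat capacity at constant length. At every temperature $0<c_{\rm fr}<c_{\rm eq}$.
\end{corollary}

\section{Proof of Theorem~\ref{th:main}: main technical part}\label{sec:tech}

Write $\partial_j=\partial/\partial z_j^\ell$, $\partial_j^*=-\partial_j+\beta z_j^\ell$ and $\nabla=(\partial_j)_j$. The generator is
$$
L=X-\frac\gamma\beta\sum_j\partial_j^*\partial_j,\qquad X=\eps^{-1}A+B,\qquad A=\sum_j\omega_j\partial_{\theta_j},
$$
where $B=B_{\rm th}+\sum_jB_j$ and, in the variables of \eqref{eq:motion},
\begin{align*}
B_j&=(p_{j+1}-p_j)\partial_{R_j}-\tfrac12(p_j+p_{j+1})\partial_{u_j}+T_j^+\partial_{p_j}-T_j^-\partial_{p_{j+1}},\\
B_{\rm th}&=\lambda\sum_j\sum_{i=1}^\ell\big(z_j^i\partial_{z_j^{i-1}}-z_j^{i-1}\partial_{z_j^i}\big).
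\end{align*}
Each of $A$, $B_j$, $B_{\rm th}$ preserves $\mu$. Test functions form a core for $L$ and for $L^*=L-2X$ in $L^2(\mu)$. This follows as usual by Friedrichs mollification and truncation with functions of the total energy, which $X$ annihilates. In particular $-(\Phi,L\Phi)=\frac\gamma\beta\|\nabla\Phi\|^2$ for real $\Phi$ in the domain of $L$.

A function is called \emph{tame} if it is smooth, depends on finitely many cells, and is polynomially bounded together with each derivative. A vector field is tame if each component is. We write $f=\cO(a)$ if $f/a$ is tame, with cells and bounds independent of all parameters. Such functions are constructed on the infinite chain and then placed on the ring. They involve a bounded number of cells, so that $\|f^N\|\le C\|f\|$ by independence.

\begin{theorem}\label{th:aux}
Let $\lambda\ne0$. Let $\Phi$ be a real function in the domain of $L$ with
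$$
\|\Phi\|\le1,\qquad\|L\Phi\|+\|\nabla\Phi\|\le d,\qquad\text{where } d\ge\eps^3.
$$

(i) For every tame $\phi(I_0)$ there is $\phi_\eps=\phi+\cO(\eps)$ such that $|(L\Phi,\phi_\eps^N)|\le C\eps^{3/2}d$, for $\eps$ small and $N$ large.

(ii) Consider a sequence of such $\Phi$ with $\eps\to0$, $N\to\infty$, $d\to0$. There are a subsequence, a function $\varphi(I_0)\in L^2(\mu)$ and $b\in\mathbb R$ such that $(\Phi,f^N)\to\Cov(\varphi+bR_0,f)$ for all $f\in L^2(\mu)$ depending on cell $0$.

(iii) If moreover $d=o(\eps^{3/2})$, then $\varphi$ is constant.
\end{theorem}

The rest of this section proves this theorem. Sections~\ref{sec:formal} and \ref{sec:class}, up to Lemma~\ref{lem:twist}, also apply to $\lambda=0$.

\subsection{The formal averaging scheme}\label{sec:formal}

Put $\zeta_j=\sqrt{I_j}\,e^{i\theta_j}$. From now on $\partial_{R_j}$ is taken at fixed $\zeta_j$. The rotations of the angles act on functions and on vector fields. We denote by $f_{[k]}$ the component of $f$ which transforms like $e^{ik\cdot\theta}$, and put $\bar f=f_{[0]}$. If $f=\bar f$ we call $f$ \emph{angle-free}. The following facts are proved in Appendix~\ref{app:aa}.

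\begin{lemma}\label{lem:aa}
(a) The change of variables $(u,v,R)\leftrightarrow(\zeta,R)$ is tame in both directions, and $v\to-v$ becomes $\theta\to-\theta$. One has $du\,dv=dI\,d\theta$, $\partial_RE=T$ and $\partial_IE=\omega\ge(2+\frac32R^2)^{1/2}$.

(b) Both $\partial_I\omega$ and $|\partial_R\omega|+|\partial^2_R\omega|$ are bounded below by $C^{-1}(1+I+|R|)^{-C}$. Moreover $\partial_R\omega>0$ for $R>0$.

(c) $|T^+_{[n]}|=|T^-_{[n]}|$, and this does not vanish for $n$ odd and $I>0$.
\end{lemma}

In particular rotations preserve $\mu$, and $f_{[k]}=\cO(|k|^{-n})$ for tame $f$ and every $n$. From $B_jE_j=p_{j+1}T_j^--p_jT_j^+$ we get
\begin{equation}\label{eq:BI}
B_jI_j=\partial_{\theta_j}(p_{j+1}q_j^--p_jq_j^+).
\end{equation}
This has zero average, and so has $B_j\theta_j$, which is odd in $v_j$. Hence
\begin{equation}\label{eq:Bbar}
\bar B=B_{\rm th}+\sum_j\big((p_{j+1}-p_j)\partial_{R_j}+(T_j-T_{j-1})\partial_{p_j}\big).
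\end{equation}
Let $\Theta$ be the time reversal $v_j\to-v_j$, $z_j^i\to(-1)^{i+1}z_j^i$. It preserves $\mu$ and anticommutes with $A$, $B$, $\bar B$, and $\Theta\partial_j=\pm\partial_j\Theta$.

\begin{lemma}\label{lem:nf}
There is a translation invariant tame vector field $Z$, commuting with $\Theta$, $\partial_j$, $\partial_j^*$, such that as formal series
$$
e^{-\eps Z}Xe^{\eps Z}=\eps^{-1}A+\bar B+\sum_{n\ge1}\eps^nK_n ,
$$
where the $K_n$ are tame vector fields. One has $J=I_0+\eps ZI_0$, and $K_1\phi(I_0)$ has zero angular average. Moreover $K_1=\sum_j(K'_j+K''_j)$, where:

(a) $K'_j$ has harmonics in $\theta_j$ only, and annihilates $I_i$ for $i\ne j$;

(b) $K''_j$ is the translate of a field $K''$, all of whose harmonics have support exactly $\{0,1\}$. It preserves $\mu$, involves only the cells $0,1,2$, and differentiates only $\zeta_0,\zeta_1$. With $G=q_0^-q_1^+$,
\begin{equation}\label{eq:KI}
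K''I_j=\partial_{\theta_j}G-\frac{AG}{2\omega_j},\qquad j=0,1.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_j^\circ=B_j-\bar B_j$. Let $\cI$ be the inverse of the Lie derivative along $\partial_{\theta_j}$ on functions and fields of zero average. Put $Z=\sum Z_j$, with
$$
Z_j=-\omega_j^{-1}\,\cI B_j^\circ-\omega_j^{-2}\,\cI^2(B_j^\circ\omega_j)\,\partial_{\theta_j}.
$$
A direct computation gives $[A,Z_j]=-B_j^\circ$. The two terms have divergences $\pm\omega_j^{-2}\cI(B_j^\circ\omega_j)$ with respect to $\mu$, so $Z_j$ preserves $\mu$. It commutes with $\Theta$ and involves only $\zeta_j,R_j,p_j,p_{j+1}$. The Lie series then has the stated form, with $K_1=\frac12[B+\bar B,Z]$. Under $v\to-v$ the field $B$ is even and $Z$ is odd. So $K_1\phi$ is odd in $\theta$ and has zero average.

We take $K'_j=[\bar B+\frac12B_j^\circ,Z_j]$ and $K''=\frac12[B_0^\circ,Z_1]+\frac12[B_1^\circ,Z_0]$. The fields $B_j^\circ$ and $Z_j$ annihilate every $R_i$, and by \eqref{eq:BI}
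$$
Z_jp_j=-q_j^+,\qquad Z_jp_{j+1}=q_j^-,\qquad Z_jI_j=(p_jq_j^+-p_{j+1}q_j^-)/\omega_j .
$$
Since $B_j^\circ p_i$ and $Z_jp_i$ depend only on $(\zeta_j,R_j)$, we have $K''p_i=0$. Finally $[B_0^\circ,Z_1]I_0=\partial_{\theta_0}G$ and $[B_1^\circ,Z_0]I_0=-(\omega_1/\omega_0)\partial_{\theta_1}G$. The same holds with $0$ and $1$ exchanged, which gives \eqref{eq:KI}.
\end{proof}

\subsection{The class of test functions and quantitative estimates}\label{sec:class}

We fix a short time $\tau=\eps^\nu$, $0<\nu<1$, and put $\xi=\tau/\eps$. In the proof of Theorem~\ref{th:aux} we take $\nu=(\ell+3)^{-3}$. From now on $x$ denotes the coordinates $(\zeta,R,z)$ of the cells involved, including $z^0=p$.

\begin{definition}
A family $\psi=\psi_\eps$ of complex functions of a fixed finite set of cells belongs to $\A$ if there is $b$ such that, for all multi-indices $\alpha,\alpha'$ and some $C=C(\alpha,\alpha')$,
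$$
|\partial_x^\alpha\partial_\theta^{\alpha'}\psi|\le C\eps^{-b}\xi^{|\alpha|}(1+|x|)^C .
$$
\end{definition}

This class is stable under products and tame differential operators. Estimates for its elements are always meant for small $\eps$ and up to an additive error $O(\eps^\infty)$. We write $a\preceq a'$ if $a\le C_\kappa\eps^{-\kappa}a'$ for every $\kappa>0$. The next two lemmas are proved in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:bern}
If $\psi\in\A$ and $c$ is tame, then $\|c\,\partial_x^\alpha\psi\|\preceq\xi^{|\alpha|}\|\psi\|$.
\end{lemma}

\begin{lemma}\label{lem:twist}
Let $g,g'=\cO(1)$ with $\bar g=0$, and let $\omega'_j=\omega_j+\cO(\tau)$ be real and angle-free. Then for $|r|\le1/\eps$
$$
\sum_k\big|(g_{[k]},e^{irk\cdot\omega'}g'_{[k]})\big|\le C(1+r^2)^{-1}.
$$
If $\omega'=\omega$ this holds for all $r$.
\end{lemma}

We truncate the series of Lemma~\ref{lem:nf} at an order $n_0\ge12/\nu$:
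$$
U=\sum_{n=0}^{n_0}\frac{\eps^nZ^n}{n!},\qquad K=\sum_{n=1}^{n_0}\eps^nK_n,\qquad\tilde X=\eps^{-1}A+\bar B+K .
$$
The coefficient of $\eps^n$ in $XU-U\tilde X$ has order at most $n+2$, and vanishes for $n<n_0$. Since $\eps\xi=\tau$, Lemma~\ref{lem:bern} gives, for $\psi\in\A$,
\begin{equation}\label{eq:U}
\|U\psi-\psi\|+\|K\psi\|\preceq\tau\|\psi\|,\qquad\|XU\psi-U\tilde X\psi\|\preceq\eps^{10}\|\psi\| .
\end{equation}

\begin{definition}
A family $\Lambda=\Lambda_\eps$ of linear functionals is \emph{admissible} if, for $\psi\in\A$,
$$
|\Lambda(\psi)|\le C\|\psi\|,\quad|\Lambda(\partial_j^*\psi)|\le Cd\|\psi\|,\quad|\Lambda(\tilde X\psi)|\le Cd(\|\psi\|+\|\nabla\psi\|).
$$
Here $C$ may depend on the set of cells.
\end{definition}

For $\Phi$ as in Theorem~\ref{th:aux}, the functional $\Lambda_\Phi(\psi)=\langle\Phi\,(U\psi)^N\rangle$ is admissible. The first bound is clear. For the second, commute $\partial_j^*$ with $U$, integrate by parts in each translate and use the Cauchy--Schwarz inequality. The third follows from the second, from $X=-L^*-\frac\gamma\beta\sum\partial_j^*\partial_j$, and from \eqref{eq:U}, since $d\ge\eps^3$.

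As $\Theta\tilde X=-\tilde X\Theta$, we have the following property, on which both (i) and (iii) rest:
\begin{equation}\label{eq:rev}
\text{if $\Lambda$ is admissible, so is $\Lambda\circ\Theta$.}
\end{equation}

Let $\|w\|_n$ be the sum of the norms of the derivatives of $w$ of order at most $n$ in the slow variables $(R,z)$.

\begin{lemma}\label{lem:comm}
Let $Y$ be one of the fields $\partial_{z_j^i}$, $0\le i\le\ell$, or $\partial_{R_{j-1}}-\partial_{R_j}$. There is a tame differential operator $Y'$ of order at most $\ell+1$ in the slow variables such that, for admissible $\Lambda$ and angle-free $w\in\A$,
$$
|\Lambda(Y^*w+KY'w)|\preceq d\,\|w\|_{\ell+2}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:Bbar}, $[\partial_{z_j^i},\bar B]=\lambda(\partial_{z_j^{i-1}}-\partial_{z_j^{i+1}})$ for $i\ge1$, the last term being absent for $i=\ell$. Also $[\partial_{p_j},\bar B]=\partial_{R_{j-1}}-\partial_{R_j}-\lambda\partial_{z_j^1}$. So $Y^*$ is a linear combination of products of at most $\ell+2$ factors $\partial_j^*$ and $\bar B$. Sorting them by their first factor, $Y^*=\partial_j^*Y''+\bar BY'$. Since $Y'w$ is angle-free, $(\bar B+K)Y'w=\tilde XY'w$, and admissibility applies.
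\end{proof}

\subsection{A Gaussian model dynamics}\label{sec:model}

We now choose coordinates in which the slow dynamics is linear, up to derivatives in the directions of the noise. Let $\rho_j=R_j$, except that for finitely many $j$ we allow $\rho_j=\rho(I_j,R_j)$. Here $\rho$ is smooth, $\partial_R\rho>0$, and $\rho=R$ outside a compact subset of $(0,\infty)\times\mathbb R$. Put
$$
\rho_j^{(i)}=\bar B^i\rho_j\quad(0\le i\le\ell+1),\qquad p^{(i)}=\bar B^ip_0\quad(0\le i\le\ell).
$$
Up to tame functions of $I,R,z^0,\dots,z^{i-1}$, one has $p^{(i)}=\lambda^iz_0^i$ and $\rho_j^{(i+1)}=\lambda^i(\partial_R\rho_j)(z_{j+1}^i-z_j^i)$. So these functions, denoted collectively by $y$, form with $\zeta$ a system of coordinates. The change is triangular, tame in both directions, and commutes with rotations. In the new coordinates define
$$
M=\eps^{-1}A+\sum_j\sum_{i\le\ell}\rho_j^{(i+1)}\partial_{\rho_j^{(i)}}+\sum_{i<\ell}p^{(i+1)}\partial_{p^{(i)}},\qquad\Delta=\partial^2_{p^{(\ell)}}+\sum_j\partial^2_{\rho_j^{(\ell+1)}} .
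$$
In the old coordinates, on functions of a given finite set of cells,
\begin{equation}\label{eq:M}
\tilde X=M+K+\sum_jc_j\partial_j,\qquad\Delta=\sum_{i,j}a_{ij}\partial_i\partial_j .
\end{equation}
The $c_j$ are tame and angle-free. The matrix $(a_{ij})$ depends only on $(I,R)$, and is bounded and uniformly positive.

The semigroup generated by $M+\Delta$ is explicit:
\begin{equation}\label{eq:Q}
Q_s\psi(\zeta,y)=\E\,\psi\big(e^{is\omega'/\eps}\zeta,\,y(s)\big),\qquad\omega'_j=\frac1s\int_0^s\omega_j\big(I,y(r)\big)\,dr .
\end{equation}
Here $\rho_j^{(\ell+1)}(\cdot)$ and $p^{(\ell)}(\cdot)$ are independent Brownian motions, and the other components of $y(\cdot)$ are their iterated integrals. The cells on which $Q_s\psi$ depends are bounded uniformly in $s$. Differentiating the rotation in \eqref{eq:Q} produces a factor $s/\eps$ and an angular derivative. Hence $Q_s$ preserves $\A$, uniformly for $s\le\tau$, and uniformly for $s\le1$ on angle-free functions.

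Define a longer time $\tau'$ by $(\tau')^{(\ell+3)^2}=\tau^{1/4}$. We use the operators
$$
\cQ=\frac2\sigma\int_{\sigma/2}^\sigma Q_s\,ds,\qquad\cR=\frac2\sigma\int_{\sigma/2}^\sigma\!\int_0^sQ_r\,dr\,ds
$$
with $\sigma=\tau$. On angle-free functions we also allow $\sigma=\tau'$, and say so when we do.

\begin{lemma}\label{lem:step}
Let $\Lambda$ be admissible and $\psi\in\A$. There is a tame angle-free function $c$, depending only on the set of cells, such that with $\cK=K+c$
$$
|\Lambda(\psi-\cQ\psi-\cK\cR\psi)|\le Cd\|\psi\|,\qquad\|\cK\cR\psi\|\preceq\sigma\|\psi\| .
$$
If $\psi=g$ is a fixed tame function with $\bar g=0$, the right-hand sides can be replaced by $Cd\eps^{1/2}$ and $(\eps\tau)^{1/2}$.
\end{lemma}

\begin{proof}
The function $w=\cR\psi$ satisfies $(M+\Delta)w=\cQ\psi-\psi$. By \eqref{eq:M},
$$
\psi-\cQ\psi-Kw=-\tilde Xw+\Big(\sum c_j\partial_j-\Delta\Big)w .
$$
Using $\partial_j=-\partial_j^*+\beta z_j^\ell$, we write the last term as $cw+\sum\partial_j^*w_j$. Each $w_j$ is a bounded combination of the $\partial_iw$ plus a tame multiple of $w$. So, by Lemma~\ref{lem:bern},
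\begin{equation}\label{eq:step}
|\Lambda(\psi-\cQ\psi-\cK w)|\le Cd\big(\|\nabla w\|+\sigma^{-1/2}\|w\|\big),\qquad\|\cK w\|\preceq\|w\| .
\end{equation}

The operator $A$ is antisymmetric, and on our set of cells $M-\eps^{-1}A$ has tame divergence. Integration by parts therefore gives, for $h\in\A$,
\begin{equation}\label{eq:energy}
\operatorname{Re}\,(h,(M+\Delta)h)\le-C^{-1}\|\nabla h\|^2+\sigma^{-1}\|h\|^2 .
\end{equation}
By Gronwall's lemma, $\|Q_s\psi\|^2+\int_0^s\|\nabla Q_r\psi\|^2dr\le C\|\psi\|^2$ for $s\le\sigma$. Thus $\|w\|\le C\sigma\|\psi\|$ and $\|\nabla w\|\le C\sigma^{1/2}\|\psi\|$, and the first statement follows.

For the second, let $h_s=\int_0^sQ_rg\,dr$, so that $\partial_sh_s=(M+\Delta)h_s+g$. Outside an event of probability $O(\eps^\infty)$ the Brownian motions in \eqref{eq:Q} move by less than $1$, and then $\omega'=\omega+\cO(\tau)$. Lemma~\ref{lem:twist}, applied at fixed noise, gives $|(g,Q_rg)|\le C(1+r^2/\eps^2)^{-1}$. Hence $|(g,h_s)|\le C\eps$. By \eqref{eq:energy} and Gronwall's lemma,
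$$
\sup_{s\le\tau}\|h_s\|^2+\int_0^\tau\|\nabla h_s\|^2ds\le C\eps\tau .
$$
So $\|w\|\le C(\eps\tau)^{1/2}$ and $\|\nabla w\|\le C\eps^{1/2}$, and we conclude by \eqref{eq:step}.
\end{proof}

\subsection{Estimate for odd functions and proof of (i)}

Here we take $\rho_j=R_j$ for all $j$. The model dynamics then erases the angles and smooths the slow variables, as shown in Appendix~\ref{app:mix}:

\begin{lemma}\label{lem:mix}
Let $\psi\in\A$. If $\bar\psi=0$ and $\sigma=\tau$, then $\|\cQ\psi\|=O(\eps^\infty)$. If $\psi$ is angle-free and $\sigma=\tau'$, then $\|\cQ\psi\|_{\ell+3}\preceq\tau^{-1/4}\|\psi\|$.
\end{lemma}

\begin{lemma}\label{lem:odd}
If $\Lambda$ is admissible and $\Lambda\circ\Theta=-\Lambda$, then $|\Lambda(\psi)|\preceq d\,\tau^{-1/4}\|\psi\|$ for all $\psi\in\A$.
\end{lemma}

\begin{proof}
It is enough to find $\psi'\in\A$ with
\begin{equation}\label{eq:iter}
|\Lambda(\psi-\psi')|\preceq d\,\tau^{-1/4}\|\psi\|,\qquad\|\psi'\|\preceq\tau'\|\psi\| .
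\end{equation}
Indeed, after a fixed number of iterations the remainder has norm at most $\eps^3\|\psi\|\le d\|\psi\|$.

Apply Lemma~\ref{lem:step} to $\psi-\bar\psi$ with $\sigma=\tau$, and to $\bar\psi$ with $\sigma=\tau'$. The two terms containing $\cK\cR$ are put into $\psi'$. By Lemma~\ref{lem:mix} only $\Lambda(\cQ\bar\psi)$ is left, and it equals $\Lambda(h)$ with $h=\frac12(1-\Theta)\cQ\bar\psi$.

The function $h$ is angle-free and odd. So its mean over the Gaussian variables $z=(z_j^i)$ vanishes. Let $O_r=\exp(-r\sum_z\partial_z^*\partial_z)$ be the Ornstein--Uhlenbeck semigroup in these variables. Then
$$
h=\sum_z\partial_z^*w_z,\qquad w_z=\int_0^\infty e^{-\beta r}O_r\partial_zh\,dr .
$$
By Mehler's formula the $w_z$ are angle-free elements of $\A$, and $\|w_z\|_{\ell+2}\le C\|h\|_{\ell+3}\preceq\tau^{-1/4}\|\psi\|$. Lemma~\ref{lem:comm} replaces $\partial_z^*w_z$ by $-KY'w_z$, with an error allowed in \eqref{eq:iter}. By \eqref{eq:U}, $\|KY'w_z\|\preceq\tau^{3/4}\|\psi\|$, so these terms can be put into $\psi'$ too.
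\end{proof}

To prove (i), take $\phi_\eps=U\phi$. Then $\nabla\phi_\eps=0$ and $\tilde X\phi=K\phi$, so
$$
(L\Phi,\phi_\eps^N)=-\Lambda_\Phi(K\phi)+O(\eps^9).
$$
The function $K\phi$ is odd under $\Theta$. We may therefore replace $\Lambda_\Phi$ by $\Lambda=\frac12(\Lambda_\Phi-\Lambda_\Phi\circ\Theta)$, to which Lemma~\ref{lem:odd} applies by \eqref{eq:rev}. Now $K\phi=\eps g+\cO(\eps^2)$, with $g=K_1\phi$ and $\bar g=0$. The contribution of the second term is $\preceq d\eps^2\tau^{-1/4}$. For the first, Lemmas~\ref{lem:step}, \ref{lem:mix} and \ref{lem:odd} give
$$
|\Lambda(g)|\le Cd\eps^{1/2}+|\Lambda(\cK\cR g)|,\qquad|\Lambda(\cK\cR g)|\preceq d\eps^{1/2}\tau^{1/4}.
$$
This proves (i).

\subsection{The limit functional and proof of (ii)}

By a diagonal argument, along a subsequence $\langle\Phi f^N\rangle$ converges for every $f\in L^2(\mu)$ depending on finitely many cells. Call the limit $\Lambda_0(f)$. It is translation invariant, vanishes on constants, and satisfies $|\Lambda_0(f)|\le\lim_N\|f^N\|$. On the functions of a finite interval $\Gamma$ of cells it has the form $\Lambda_0(f)=\langle\Phi_\Gamma f\rangle$, with $\Phi_\Gamma\in L^2(\mu)$. For tame $w$ we have $\Lambda_\Phi(w)\to\Lambda_0(w)$.

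Since $Aw=\eps\tilde Xw+\cO(\eps)$, we get $\Lambda_0(Aw)=0$. For $k\ne0$ one has $k\cdot\omega\ne0$ almost everywhere, by Lemma~\ref{lem:aa}(b). So $\Phi_\Gamma$ is angle-free. Lemma~\ref{lem:comm} gives, for tame angle-free $w$,
\begin{equation}\label{eq:inv}
\Lambda_0(\partial_{z_j^i}^*w)=0,\qquad\Lambda_0(\partial_{R_j}^*w)=\Lambda_0(\partial_{R_{j'}}^*w).
\end{equation}
Thus $\Phi_\Gamma$ depends only on $(I,R)$.

Let $w$ depend on the cells of $\Gamma$, and let $j\in\Gamma$. For $j'\notin\Gamma$ we have $\partial_{R_{j'}}^*w=\beta T_{j'}w$ and $\langle T_{j'}\rangle=0$. Average \eqref{eq:inv} over $n$ cells $j'$ to the right of $\Gamma$. With $b=\beta\Lambda_0(T_0)$,
$$
\Lambda_0(\partial_{R_j}^*w)=b\langle w\rangle+\frac\beta n\,\Lambda_0\Big(\sum_{j'}(w-\langle w\rangle)T_{j'}\Big).
$$
The term $j'$ is orthogonal to the translate by $i$ of the term $j''$, unless $j'=j''+i$ and $|i|<|\Gamma|$. So the last term of the formula is $O(n^{-1/2})$. Letting $n\to\infty$ gives $\partial_{R_j}\Phi_\Gamma=b$ in the sense of distributions, that is,
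\begin{equation}\label{eq:marg}
\Phi_\Gamma=\varphi_\Gamma(I)+b\sum_{j\in\Gamma}R_j .
\end{equation}
For $\Gamma=\{0\}$ this is (ii).

\subsection{Resonances and conclusion of the proof of Theorem~\ref{th:aux}}

Let $\Gamma=\{-\ell-1,\dots,\ell+2\}$ and $\varkappa=\tau^{-\ell-3}=\eps^{-1/(\ell+3)^2}$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The following expansion is proved in Appendix~\ref{app:res}.

\begin{lemma}\label{lem:res}
Let $k$ have support $\{0,1\}$. Let $g=ae^{ik\cdot\theta}$, where $a$ is a smooth function of $(I_j,R_j)_{j\in\Gamma}$ with compact support in $(0,\infty)^{2|\Gamma|}$. For every admissible $\Lambda$,
$$
\Lambda(g)=\eps^2\Lambda\Big(K''_{[-k]}\Big[g\int_0^\infty\chi(r/\varkappa)\,e^{irk\cdot\omega}dr\Big]\Big)+O(d\eps^{1/2})+o(\eps^2).
$$
\end{lemma}

Assume $d=o(\eps^{3/2})$, and take $(k_0,k_1)=(1,-1)$ or $(3,-1)$. We apply the lemma to $\Lambda_\Phi$ and $g$, and then to $\Lambda_\Phi\circ\Theta$ and $\Theta g=ae^{-ik\cdot\theta}$. The two left-hand sides coincide, and $\Theta K''_{[k]}=-K''_{[-k]}\Theta$. Subtracting, we find
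\begin{equation}\label{eq:key}
\Lambda_\Phi(\psi_\eps)\to0,\qquad\psi_\eps=K''_{[-k]}\big[g\,\delta_\eps(k\cdot\omega)\big].
\end{equation}
Here $\delta_\eps(s)=\frac1{2\pi}\int\chi(r/\varkappa)e^{irs}dr$ is an approximate delta function of width $1/\varkappa$.

Let us replace $\Lambda_\Phi$ by $\Lambda_0$ in \eqref{eq:key}. We have $\psi_\eps=b_1\delta'_\eps(k\cdot\omega)+b_0\delta_\eps(k\cdot\omega)$, with $b_0,b_1$ tame, angle-free, and vanishing outside the support of $a$. On that support the field $Y=\partial_{R_1}-\partial_{R_2}$ satisfies $Y(k\cdot\omega)\ne0$. Two integrations by parts along $Y$ give
$$
\psi_\eps=Y^*w_\eps+b_2\int_{-\infty}^{k\cdot\omega}\delta_\eps(s)\,ds .
$$
Here $b_2$ is tame, $w_\eps$ is angle-free, and the derivatives of $w_\eps$ up to order $\ell+2$ are bounded by $\varkappa^{\ell+3}$ times a polynomial. By Lemma~\ref{lem:comm}, $|\Lambda_\Phi(Y^*w_\eps)|\preceq(d+\eps)\varkappa^{\ell+3}$, which tends to zero. By \eqref{eq:inv}, $\Lambda_0(Y^*w_\eps)=0$. The last term of the formula converges in $L^2(\mu)$, so $\Lambda_\Phi$ and $\Lambda_0$ have the same limit on it. Hence $\langle\Phi_\Gamma\psi_\eps\rangle\to0$.

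The field $K''_{[-k]}$ preserves $\mu$ and annihilates $R$. So the term $b\sum R_j$ of \eqref{eq:marg} does not contribute. For the same reason, the marginal density of $\psi_\eps\mu$ in the actions is $\partial_{I_0}h_{0,\eps}+\partial_{I_1}h_{1,\eps}$, where by \eqref{eq:KI} $h_{j,\eps}$ is the marginal density of
$$
-i\Big(k_j-\frac{k\cdot\omega}{2\omega_j}\Big)G_{[-k]}\,g\,\delta_\eps(k\cdot\omega)\,\mu .
$$
Use $k\cdot\omega$ instead of $R_1$ as a variable of integration. This shows that $h_{j,\eps}\to-ik_jh$ in $C^1$, with fixed compact support, where $h$ is the marginal density of $G_{[-k]}\,g\,\delta(k\cdot\omega)\mu$. We conclude that
\begin{equation}\label{eq:weak}
\int\varphi_\Gamma\,(k_0\partial_{I_0}+k_1\partial_{I_1})h\;dI=0 .
\end{equation}

Every test function on $(0,\infty)^\Gamma$ occurs as $h$. Indeed, the angle-free function $G_{[-k]}e^{ik\cdot\theta}$ does not vanish, by Lemma~\ref{lem:aa}(c). So we can arrange that $G_{[-k]}\,g=a_1(I)a_2(R)$ for any test functions $a_1,a_2$. Since $\omega\to\infty$ as $R\to\infty$, for every $I$ the equation $k\cdot\omega=0$ has solutions with $R_0,R_1>0$. If $a_2\ge0$ is positive on a large enough set, $h$ is $a_1$ times a smooth function which is positive on a prescribed compact set and does not depend on $a_1$.

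The two choices of $k$ are linearly independent. So \eqref{eq:weak} shows that $\varphi_\Gamma$ does not depend on $I_0$. Taking the conditional expectation of \eqref{eq:marg} given cell $0$, we find that $\varphi$ is constant. This proves (iii).

\section{Proof of Theorems~\ref{th:isolated}, \ref{th:main} and Corollary~\ref{cor:heat}}\label{sec:proofs}

\paragraph{Theorem~\ref{th:main}.}
Normalize $\Var f=1$ and put $\Phi=(1-tL)^{-1}f^N$. Then $\|\Phi\|\le1$, $L\Phi=(\Phi-f^N)/t$, and
$$
\|\Phi\|^2+t\,\frac\gamma\beta\|\nabla\Phi\|^2=(\Phi,f^N)=\widehat C_f(t).
$$
So Theorem~\ref{th:aux} applies with $d=\max(Ct^{-1/2},\eps^3)$. Every subsequence has a further subsequence along which $\widehat C_f(t)\to\Cov(f_*,f)$, where $f_*=\varphi(I_0)+bR_0$. Since the length is conserved, $\Cov(f_*-f,R_0)=0$.

If $\eps^3t\to\infty$, then $\varphi$ is constant by (iii). So $f_*=\Pi_0f$ up to a constant, and (b) follows. If $\eps^3t\to0$, then (i) gives
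$$
|(\Phi-f^N,\phi_\eps^N)|\le C(\eps^3t)^{1/2}\to0 .
$$
So $\Cov(f_*-f,\phi(I_0))=0$ for a dense set of $\phi$, and $f_*=\Pi_1f$ up to a constant. If moreover $f=f(I_0)$, then $\widehat C_f(t)\to1$, hence $\|\Phi-f^N\|\to0$. For $s\le t$ we have $\|e^{sL}\Phi-\Phi\|\le t\|L\Phi\|=\|\Phi-f^N\|$, which completes the proof of (a).

\paragraph{Corollary~\ref{cor:heat}.}
The limits are those of Theorem~\ref{th:main} for $f=e_0$. The kinetic energy $p_0^2/2$ contributes $1/2$ to $c_{\rm fr}$. If $c_{\rm fr}=c_{\rm eq}$, then $e_0-\Pi_0e_0$ has zero conditional mean given $I_0$. But $E_0\ge2V(R_0/2)+\sqrt2I_0$ by Lemma~\ref{lem:aa}(a), so $e_0-\Pi_0e_0\ge\sqrt2I_0-C$. This is a contradiction.

\paragraph{Theorem~\ref{th:isolated}.}
Now $\lambda=0$, the evolution is the unitary group $e^{tX}$, and $\tau=\eps^\nu$ with the given $\nu$. By Lemma~\ref{lem:nf}, $(K_1f)^N=g^N$, where
$$
g=K_0'\phi(I_0)+K''\big(\phi(I_0)+\phi(I_1)\big).
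$$
The harmonics of $g$ have support $\{0\}$ or $\{0,1\}$. For tame $h$ write $h_s=\sum_{n\le n_0}s^n\bar B^nh/n!$. For $0\le s,t\le\tau$ define
$$
\psi_s=\sum_k(g_s)_{[k]}\exp\Big(\frac i\eps\int_0^s(k\cdot\omega)_r\,dr\Big),\qquad w_t=\int_0^t\psi_s\,ds .
$$
These functions belong to $\A$ uniformly, and $(\partial_s-\eps^{-1}A-\bar B)\psi_s$ has norm $O(\eps^{10})$. Distinct translates of $w_t$ have no harmonic in common, so $\|w_t^N\|=\|w_t\|$.

By Lemma~\ref{lem:twist}, $|(\psi_s,\psi_{s+\eps r})|\le C(1+r^2)^{-1}$. For fixed $r$ this scalar product tends to $(g,e^{rA}g)$, uniformly in $s$. Hence $\|w_t\|^2\le C\eps t$, and by dominated convergence
\begin{equation}\label{eq:wt}
\frac{\|w_t\|^2}{\eps t}\to\int_{\mathbb R}(g,e^{rA}g)\,dr\qquad\text{if }t/\eps\to\infty .
\end{equation}

By \eqref{eq:U}, $\partial_tUw_t=XUw_t+Ug-UKw_t+O(\eps^9)$ in $L^2(\mu)$. Also $X(Uf)^N=\eps(Ug)^N+O(\eps^2)$. Duhamel's formula gives
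$$
(e^{tX}-1)(Uf)^N=\eps(Uw_t)^N+\eps\int_0^te^{(t-s)X}(UKw_s)^Nds+O(\eps^2t).
$$
Using \eqref{eq:U} again, for $t\le\tau$,
\begin{equation}\label{eq:incr}
\|(e^{tX}-1)(Uf)^N\|=\eps\|w_t\|+o(\eps^{3/2}t^{1/2})+O(\eps^2).
\end{equation}
This is at most $C(\eps^3\tau)^{1/2}$. For general $t$, divide $[0,t]$ into intervals of length at most $\tau$. By unitarity the left-hand side is at most $C(1+|t|/\tau)(\eps^3\tau)^{1/2}$. Since $Uf=f+\cO(\eps)$ and $C_f(0)-C_f(t)=\frac12\|(e^{tX}-1)f^N\|^2$, this proves (a).

For $f=I_0$ we have $Uf=J+\cO(\eps^2)$. So (b) follows from \eqref{eq:wt} and \eqref{eq:incr}, once we show that the integral in \eqref{eq:wt} equals $2D$ and is positive. By Lemma~\ref{lem:twist} and Fourier inversion, the image of $|g_{[k]}|^2\mu$ under $k\cdot\omega$ has a continuous density. The integral is the convergent sum of $2\pi$ times the values of these densities at $0$. Only the harmonics $k=\pm(n,-n')$ with $n,n'\ge1$ contribute, because $\omega\ge\sqrt2$. For them, \eqref{eq:KI} gives $g_{[k]}=i(k_0+k_1)G_{[k]}$ up to a multiple of $k\cdot\omega$, which does not affect the density at $0$. Since $|q^\pm_{[n]}|=|T_{[n]}|/(n\omega)$ and the cells are independent, the sum is $2D$. By Lemma~\ref{lem:aa}, $F_1$ and $F_3$ are positive on $(3\sqrt2,\infty)$. So $D>0$.

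\section{Concluding remarks: the heat capacity and the role of the thermostat}\label{sec:remarks}

In the harmonic approximation, appropriate at low temperature, $c_{\rm fr}=1$ and $c_{\rm eq}=2$. The first plateau is then the heat capacity of the acoustic branch alone, as was suggested in \cite{M}. Corollary~\ref{cor:heat} shows that a plateau exists at all temperatures, and that it ends at time $(m_1/m_2)^{3/2}$.

The thawing cannot be attributed to the high frequencies of the noise. A formal golden rule computation shows that these would heat the light particles in a time $\eps^{-2\ell-2}$, and $\ell$ is arbitrary. In our proof the exchange comes from the term $K''$, which does not contain the thermostat and which also gives the constant $D$ of the isolated chain. At low temperature, resonances with $n\ne n'$ require either rare fluctuations or high harmonics. So $D$ should be very small there, and the power law hard to observe. We also recall that our data are in equilibrium, whereas the optical modes in the simulations of \cite{GGMV} started with little energy.

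For the isolated chain we have not proved that $\eps^{-3}$ is the relaxation time, although Theorem~\ref{th:isolated}(b) and Theorem~\ref{th:main} lead us to conjecture it. A proof would require the decorrelation of many successive passages through resonance without any noise. Nonconvex potentials, for which the light particles also cross separatrices, are not covered either.

\appendix
\section{Action--angle variables}\label{app:aa}

We prove Lemma~\ref{lem:aa}. With $c=2+\frac32R^2$,
$$
E=2V(R/2)+h,\qquad h=\tfrac12(v^2+cu^2+u^4),
$$
$$
T^\pm=V'(R/2)+\tfrac32Ru^2\pm\tfrac12(cu+2u^3).
$$
We regard $c\ge0$ as a parameter, and put $\theta=0$ on $\{v=0,\,u>0\}$. Away from $u=v=0$ the orbits are regular closed curves, so the action--angle variables are smooth, up to $c=0$.

At $u=v=0$ with $c>0$, use the coordinate $w=u\sqrt{c+u^2}-iv$. Then $h=|w|^2/2$ and $\dot w=i\Omega w$, with $\Omega=\partial_u(u\sqrt{c+u^2})>0$. The average of $1/\Omega$ over $\arg w$ is $1/\omega$, a smooth function of $h$, and $I=\int_0^hdh/\omega$. Also $\theta-\arg w$ is the primitive with zero average of $\omega/\Omega-1$ in the variable $\arg w$, and is smooth in $w$. So $\zeta/w$ is smooth and does not vanish.

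Thus $(u,v,c)\mapsto(\zeta,c)$ is a diffeomorphism of $\{c\ge0\}\setminus\{0\}$. It respects the scaling
$$
(u,v,c,\zeta,\omega)\to(su,\,s^2v,\,s^2c,\,s^{3/2}\zeta,\,s\omega).
$$
A continuous function on this set which is homogeneous under the scaling is polynomially bounded on $\{c\ge2\}$. If it does not vanish, so is its reciprocal. This proves tameness. The derivative of the energy with respect to a parameter, at fixed action, is the average of its derivative at fixed $(u,v)$. This gives $\partial_RE=T$ and $\partial_ch=\frac12\overline{u^2}$.

Let $a$ be the square of the amplitude, so that $2h=ca+a^2$. The substitution $u=\sqrt a\sin s$ gives
$$
\frac1\omega=\frac2\pi\int_0^{\pi/2}\frac{ds}{\sqrt{c+a(1+\sin^2s)}}.
$$
So $\omega\ge\sqrt c$ and $\partial_I\omega>0$. At fixed $I$ we have $\partial_ca=-(a-\overline{u^2})/(c+2a)\ge-\frac12$. The derivative of the radicand with respect to $c$ is then at least $\frac12\cos^2s$, so $\partial_c\omega>0$. By homogeneity, $\partial_I\omega$ and $\partial_c\omega$ have inverse polynomial lower bounds. Now
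$$
\partial_R\omega=3R\,\partial_c\omega,\qquad\partial_R^2\omega=3\,\partial_c\omega+9R^2\partial_c^2\omega .
$$
Part (b) follows from the second formula when $9R^2|\partial_c^2\omega|\le\partial_c\omega$, and from the first otherwise.

Finally, $T^-(\theta)=T^+(\theta+\pi)$. The function $u^2$ has only even harmonics, and $cu+2u^3=-A^2u$. So $T^\pm_{[n]}=\pm\frac12n^2\omega^2u_{[n]}$ for odd $n$. Along an orbit, $u$ is $\sqrt a$ times a Jacobi function $\operatorname{cn}$ with squared modulus $a/(c+2a)\in(0,1)$. Its odd Fourier coefficients are proportional to $\mathsf q^{n/2}/(1+\mathsf q^n)$, where $\mathsf q\in(0,1)$ is the nome \cite[\S22.6]{WW}. This proves (c).

\section{Proof of Lemmas~\ref{lem:bern} and \ref{lem:twist}}\label{app:two}

We call \emph{bulk} the set $|x|\le\log(1/\eps)$. The tails of $\mu$ are at most Gaussian. So the complement of the bulk contributes $O(\eps^\infty)$ to the norm of any element of $\A$. In the bulk, tame functions are bounded by powers of $\log(1/\eps)$. This gives $\|c\psi\|\preceq\|\psi\|$.

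Fix a large $b'$ and put $a_n=\eps^{b'}+\max_{|\alpha|\le n}\xi^{-|\alpha|}\|\partial_x^\alpha\psi\|$. An integration by parts gives $a_n^2\preceq a_{n-1}a_{n+1}$. Hence $a_n\preceq a_0(a_{n'}/a_0)^{n/n'}$ for $n'>n$. Since $a_{n'}/a_0\le C\eps^{-b-b'}$ and $n'$ is arbitrary, $a_n\preceq a_0$. This proves Lemma~\ref{lem:bern}.

In Lemma~\ref{lem:twist}, fix $k\ne0$ and choose $j$ with $|k_j|$ maximal. The scalar product has the form $\langle b_ke^{irk\cdot\omega'}\rangle$, where $b_k=\cO(|k|^{-n})$ for all $n$. The function $b_k$ is angle-free, hence smooth in $I_j\ge0$ with polynomial bounds. It vanishes at $I_j=0$, because $k_j\neq0$. Insert a smooth angle-free cutoff equal to $1$ on the bulk and supported in its double, with an error $O(\eps^\infty|k|^{-n})$. On its support, by Lemma~\ref{lem:aa}(b),
$$
|\partial_{I_j}(k\cdot\omega')|=\big|k_j\partial_I\omega_j+|k|\,\cO(\tau)\big|\ge\tfrac12|k_j|\,\partial_I\omega_j .
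$$
Integrate by parts twice in $I_j$. The first boundary term vanishes. The second boundary term and the remaining integral are $O(r^{-2}|k|^{-n})$, since $1/\partial_I\omega$ is polynomially bounded. Summing over $k$ proves the lemma. If $\omega'=\omega$ no cutoff is needed.

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

Let $h\in\A$ be nonnegative and angle-free. Then $\frac d{ds}\langle Q_sh\rangle=\langle c\,Q_sh\rangle$ with $c$ tame. Splitting off the bulk and using Gronwall's lemma,
\begin{equation}\label{eq:L1}
\langle Q_sh\rangle\le C\langle h\rangle,\qquad s\le\tau' .
\end{equation}
On angle-free functions, $Q_s$ acts on $y$ by a Gaussian kernel with covariance at least $C^{-1}s^{2\ell+3}$. So the $y$-derivatives of order $n$ of $Q_s\psi$ are bounded by $Cs^{-n(\ell+3/2)}(Q_s|\psi|^2)^{1/2}$. With \eqref{eq:L1} and the definition of $\tau'$, this gives the second statement.

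For the first, let $s\le\tau$ be comparable to $\tau$, and let $k_j\ne0$. By \eqref{eq:Q},
$$
Q_s\psi_{[k]}=\E\big[e^{i\Psi}\psi_{[k]}(\zeta,y(s))\big],\qquad\Psi=\frac1\eps\sum_ik_i\int_0^s\omega(I_i,R_i(r))\,dr .
$$
The paths $R_i(\cdot)$ are independent and Gaussian. Take a nonzero $h_0\ge0$ in $C_c^\infty(0,1)$, normalized so that $s^{\ell+3/2}h_0(r/s)$ is a unit vector of the Cameron--Martin space of $R_j(\cdot)$. The normalization does not depend on $s$. Then
$$
R_j(r)=R_j^\circ(r)+\varsigma\,s^{\ell+3/2}h_0(r/s),
$$
where $\varsigma$ is a standard normal variable, independent of $R_j^\circ$ and of the other paths. The endpoint $y(s)$ does not depend on $\varsigma$.

Let the initial point be in the bulk. Outside an event of probability $O(\eps^\infty)$ for $R_j^\circ$, we have $|R_j(r)-R_j|\le s^{1/2}$ for all $r\le s$ and $|\varsigma|\le\log(1/\eps)$. By Lemma~\ref{lem:aa}(b), one of $\partial_R\omega$, $\partial_R^2\omega$ keeps its sign in this range, and its modulus exceeds a negative power of $\log(1/\eps)$. So, up to logarithmic factors, the derivatives of $\Psi$ in $\varsigma$ satisfy either
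$$
|\Psi''|\ge s^{2\ell+4}/\eps,
$$
or
$$
|\Psi'|\ge|k_j|s^{\ell+5/2}/\eps\quad\text{and}\quad|\Psi''|\le|k_j|s^{2\ell+4}/\eps .
$$
In the first case we use van der Corput's estimate \cite[Ch.~VIII]{St}: $|\int e^{i\Psi}a|\le C(\min|\Psi''|)^{-1/2}(\|a\|_\infty+\|a'\|_1)$. In the second we integrate by parts once. Since $\tau^{\ell+3}\ge\eps^{1/16}$, both give $|\E_\varsigma e^{i\Psi}|\le\eps^{1/3}$.

By the Cauchy--Schwarz inequality, $|Q_s\psi_{[k]}|^2\le2\eps^{2/3}Q_s|\psi_{[k]}|^2$ in the bulk, uniformly in $k\ne0$. Summing over $k$ and using \eqref{eq:L1}, we get $\|Q_s\psi\|\le\eps^{1/4}\|\psi\|$. Finally write $Q_s=(Q_{s/n})^n$, with $n$ arbitrary.

\section{Proof of Lemma~\ref{lem:res}}\label{app:res}

In Section~\ref{sec:model} take $\rho_j=R_j$ for $j\notin\Gamma$ and $\rho_j=\rho(I_j,R_j)$ for $j\in\Gamma$. We choose $\rho$ equal to $\omega$ on a compact square in $(0,\infty)^2$ whose interior contains the projections of the support of $a$. This is possible because $\partial_R\omega>0$ there.

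The probability that $\rho_j$ moves by a fixed amount within time $\tau$ is $O(\tau^n(1+|x|)^{C_n})$ for all $n$. So all the functions obtained from $g$ by finitely many applications of $Q_s$, $s\le\tau$, and of differential operators are $O(\eps^\infty)$ outside any neighbourhood of the support of $a$. With errors $O(\eps^\infty)$, we may therefore replace $\omega_j$ by $\rho_j$ in \eqref{eq:Q} for $j\in\Gamma$.

\paragraph{The main term.}
In this appendix, harmonics refer only to the angles in $\Gamma$. Put
$$
h=K_{[-k]}\int_0^\infty\chi\Big(\frac s{\eps\varkappa}\Big)Q_sg\,ds,\qquad\psi=\cK\cR g-h .
$$
For $s=\eps r$ with $r\le2\varkappa$, formula \eqref{eq:Q} gives $Q_sg=e^{irk\cdot\omega}(g+\cO(\eps\varkappa^2))$. Also $K_{[-k]}=\eps K''_{[-k]}+\cO(\eps^2)$. So $\Lambda(h)$ is the main term of the lemma up to $O(\eps^3\varkappa^4)=o(\eps^2)$, and $\|h\|\le C\eps^2\varkappa^2$.

By Lemma~\ref{lem:step}, $\|\psi\|\preceq(\eps\tau)^{1/2}$. Apply that lemma to $g$, and then repeatedly to $\psi$, until the remainder has norm less than $\eps^3$. We get
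\begin{equation}\label{eq:dyson}
\Lambda(g)=\Lambda(h)+\Lambda(\cQ g)+\sum_{n\ge1}\Lambda\big(\cQ(\cK\cR)^{n-1}\psi\big)+O(d\eps^{1/2}+\eps^3),
\end{equation}
where the sum is finite. The function $c$ in $\cK$ may change from one factor to the next. We show that $\cQ g$ and the functions in the sum have norm $o(\eps^2)$.

\paragraph{Plane waves.}
Call \emph{outer} the coordinates $\zeta_j,\rho_j^{(i)}$ with $j\notin\Gamma$, and \emph{inner} the others. For $\mathbf k\in\mathbb Z^\Gamma$ and $\eta=(\eta_0,\dots,\eta_{\ell+1})$, $\eta_i\in\mathbb R^\Gamma$, let
$$
e_{\mathbf k,\eta}=\exp i\Big(\mathbf k\cdot\theta+\sum_{i'=0}^{\ell+1}\eta_{i'}\cdot\rho^{(\ell+1-i')}\Big).
$$
An \emph{amplitude of size} $\mathfrak b$ is a function $b$ independent of the inner angles, vanishing unless the inner actions lie in a fixed compact subset of $(0,\infty)$, and such that
$$
|\partial^\alpha\partial^{\alpha'}b|\le C\,\mathfrak b\,\xi^{|\alpha|}(1+|x|)^C .
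$$
Here $\partial^\alpha$ acts on outer coordinates, and $\partial^{\alpha'}$ on inner coordinates and outer angles. Thus $g=e_{k,0}\,a$, where $a$ has size $1$ and depends only on inner coordinates.

\emph{Action of $Q_s$.} Let $\pi$ be the polynomial with values in $\mathbb R^\Gamma$ such that $\pi^{(i)}(0)=\eta_i$ and $\pi^{(\ell+2)}=\mathbf k/\eps$. Put $\eta_i(s)=\pi^{(i)}(s)$. Along the process, the phase of $e_{\mathbf k,\eta(s-r)}$ has differential $\sqrt2\,\pi(s-r)\cdot dW(r)$. Therefore
$$
Q_s(e_{\mathbf k,\eta}b)=e_{\mathbf k,\eta(s)}\,\E\Big[e^{i\sqrt2\int_0^s\pi(s-r)\cdot dW(r)}\,b(x(s))\Big].
$$
Inner and outer coordinates evolve independently. So Gaussian integration by parts in the direction $\pi(s-\cdot)$ differentiates $b$ only in inner coordinates. It follows that, for every $n'$, the size is multiplied by at most
\begin{equation}\label{eq:damp}
C_{n'}\big(1+\|\pi\|_{L^2(0,s)}\big)^{-n'}.
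\end{equation}

\emph{Action of $\cK$.} The harmonic $\cK_{[\mathbf n]}$, which we call a vertex, maps $e_{\mathbf k,\eta}b$ to $e_{\mathbf k+\mathbf n,\eta}b'$. The size is multiplied by at most $C_{n'}(1+|\mathbf n|)^{-n'}(1+|\mathbf k|)\,\mathfrak c$, where in general $\mathfrak c=1+\eps|\eta|$. One can take
\begin{equation}\label{eq:vertex}
\mathfrak c=\eps(1+|\eta|)
\end{equation}
in two cases:
\begin{itemize}
\item[(V1)] $\mathbf n\ne0$ and $b$ depends only on inner coordinates;
\item[(V2)] $\mathbf n_0\mathbf n_1\ne0$.
\end{itemize}
In both cases the angle-free function $c$ does not contribute, and (V1) follows. In case (V2) the term of order $\eps$ comes from $K''$, which differentiates only $\zeta_0,\zeta_1$ in the old coordinates. By the choice of $\Gamma$, no outer coordinate depends on $\zeta_0,\zeta_1$. The higher terms contribute at most $\eps^2(\xi+|\eta|)$, and $\eps^2\xi\le\eps$.

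\paragraph{Estimate of the terms.}
The $n$-th function in the sum \eqref{eq:dyson} is a sum over $n$ vertices, an integral over times $s_1,\dots,s_n\in[0,\tau]$ with bounded weights, and an average over $s_{n+1}\in[\tau/2,\tau]$. The $l$-th vertex comes after the $l$-th time interval. Let $\mathbf k^l$ be the harmonic carried on that interval, so that $\mathbf k^1=k$. The polynomials join to a $C^{\ell+1}$ function $\pi$ with zero initial data and $\pi^{(\ell+2)}=\mathbf k^l/\eps$ on the $l$-th interval. In particular $\eps|\eta|\le C\max|\mathbf k^l|$, so the sums over the vertices converge, uniformly in $\eps$. Since $h$ has been subtracted,
\begin{equation}\label{eq:excl}
\mathbf k^2=0\quad\Longrightarrow\quad s_1\ge\eps\varkappa .
\end{equation}

By \eqref{eq:damp} we may assume that $\|\pi\|_{L^2}\le\tau^{-1/2}$ on each interval, the rest being $O(\eps^\infty)$. On the first interval this gives $s_1^{\ell+5/2}\le C\eps\tau^{-1/2}$, hence
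\begin{equation}\label{eq:first}
s_1\le C\eps^{1/(\ell+3)} .
\end{equation}
As this is much less than $\tau$, we also get $\|\cQ g\|=O(\eps^\infty)$. The last interval has length at least $\tau/2$. By the equivalence of norms on polynomials, $|\pi^{(i)}|\le C\tau^{-1-i}$ there. For $i=\ell+2$ this forces $\mathbf k^{n+1}=0$.

Call $j\in\Gamma$ \emph{active} if $\mathbf k^l_j\ne0$ for some $l$, and let $l_j\le n$ be the last such $l$. The cells $0$ and $1$ are active. After the interval $l_j$ the component $\pi_j$ is a single polynomial of degree at most $\ell+1$. The total time is $O(\tau)$, so from then on all its derivatives are bounded by $C\tau^{-\ell-2}<\varkappa$. For the derivative of order $\ell+1$ this reads
\begin{equation}\label{eq:window}
\Big|\sum_{l\le l_j}\mathbf k_j^l\,s_l\Big|<\eps\varkappa .
\end{equation}
Given the earlier times, $s_{l_j}$ is thus confined to an interval of length $2\eps\varkappa$. Let $l$ be the smallest of the $l_j$. There are four cases.

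\begin{enumerate}
\item \emph{The $l_j$ are not all equal, and $l\ge2$.} Two different times are confined by \eqref{eq:window}, and $s_1$ by \eqref{eq:first}. The contribution is $O(\eps^{2+1/(\ell+3)}\varkappa^2)$.
\item \emph{The $l_j$ are not all equal, and $l=1$.} Again two times are confined. Moreover $s_1<\eps\varkappa$, so $|\eta|\le C\varkappa$ at the first vertex, to which (V1) applies. The contribution is $O(\eps^3\varkappa^3)$.
\item \emph{All $l_j$ equal $l\ge2$.} Then $s_l$ is confined by \eqref{eq:window} and $s_1$ by \eqref{eq:first}. At the $l$-th vertex $|\eta|\le C\varkappa$, and (V2) applies. The contribution is $O(\eps^{2+1/(\ell+3)}\varkappa^2)$.
\item \emph{All $l_j$ equal $1$.} Then $\mathbf k^2=0$ and $s_1<\eps\varkappa$, which \eqref{eq:excl} excludes.
\end{enumerate}

Since $\varkappa=\eps^{-1/(\ell+3)^2}$, all these contributions are $o(\eps^2)$. Together with \eqref{eq:dyson}, this proves the lemma.

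\end{document}
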